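# EXACT NONUNITARITY OF NO-BOUNDARY STATES IN UNIMODULAR BIANCHI IX COSMOLOGY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study unimodular quantum gravity in the Bianchi IX model with three independent scale factors. The no-boundary condition is imposed as the operator equations that define the Chern–Simons states, so that the contour and the weight given to each cosmological constant remain arbitrary. Two results are proved for every self-adjoint extension of the Hamiltonian. A no-boundary state that evolves unitarily at all times has zero probability for a positive cosmological constant. A no-boundary wave function that vanishes at negative four-volume and evolves unitarily from some time on is identically zero. No semiclassical approximation is used. Both statements fail in the Friedmann model, so the obstruction comes from anisotropy.

&nbsp;

When the gravitational sum over histories is restricted to geometries of a given four-volume, the cosmological constant $\Lambda$ becomes a conserved dynamical quantity. The four-volume becomes a time, in which the wave function obeys a Schrödinger equation [1,2]. One can then test a proposal for initial conditions by asking whether the wave function it selects evolves unitarily.

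Daughton, Louko and Sorkin applied this test to the no-boundary proposal [3]. In the closed Friedmann model their saddle-point estimate grows exponentially in the square root of the four-volume [4]. In the Taub model they found the same growth for the normalizable saddle that becomes classical, along with another saddle that never does so and might be unitary [5]. These conclusions assume a fixed choice of saddles and slowly varying prefactors. They leave open whether another contour, measure or mixture of solutions restores unitarity.

With isotropy, unitarity can indeed be restored. Gielen [6] has shown that, at small positive $\Lambda$, an exponentially small correction makes the Hartle–Hawking solutions obey a self-adjoint boundary condition. Isotropic packets of Chern–Simons states also have a conserved norm in an inner product defined in the connection representation [7,8].

We show here that in the triaxial Bianchi IX model, with the inner product on three-metrics, no such repair is possible. We build on Kodama's state [9], on Louko's identification of it with the no-boundary proposal [10], and on its metric representation by Graham and Paternoga [11,12]. The variables, the factor ordering, the five-dimensional space of solutions at fixed $\Lambda$ and the integral (10) below are taken from Ref. [11]. What is new is the analysis of unitarity for arbitrary superpositions.

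Let $\omega^i$ be the invariant one-forms on $S^3$, with $d\omega^1=-\omega^2\wedge\omega^3$ and cyclically, and let $\sigma^2=2G_N/3\pi$. We write the metric as

$$ds^2=\sigma^2\Big[-\frac{dt^2}{12V^2}+\frac34\sum_i a_i^2(\omega^i)^2\Big],\qquad V=a_1a_2a_3 ,\tag{1}$$

so that the elapsed four-volume is $3\pi^2\sigma^4t$. We also write $(a_1,a_2,a_3)=(a,b,c)$. With $(i,j,k)$ a permutation of $(1,2,3)$, put

$$q_i=a_ja_k,\qquad \Phi=\tfrac12(a^2+b^2+c^2),\qquad G^{ij}=1/q_k,\qquad G^{ii}=0 .\tag{2}$$

The configuration space is the octant $q_i>0$. Writing $\partial_i=\partial/\partial q_i$ and $\Phi_i=\partial_i\Phi$, one checks that $\sum_iG^{ij}\Phi_i=1/q_j$. The Einstein action gives the Hamiltonian

$$-\frac16\sum_{i,j}G^{ij}(\pi_i\pi_j+\Phi_i\Phi_j)=\frac13\sum_i\frac{A_jA_k-A_i}{q_i},\tag{3}$$

where $\pi_i$ is conjugate to $q_i$ and $A_i=\Phi_i+i\pi_i$ is the Ashtekar connection. Its value on a classical solution is $-\mu$, where $\mu=\sigma^2\Lambda/4$.

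In the ordering of Ref. [11] the Hamiltonian operator is

$$\hat H=\frac16\sum_{i,j}(\partial_i-\Phi_i)G^{ij}(\partial_j+\Phi_j)=\frac13\sum_i\hat H_i,\qquad \hat H_i=e^{-\Phi}\frac1{q_i}(\partial_j\partial_k-\partial_i)\,e^{\Phi}.\tag{4}$$

It differs from the covariant ordering of Refs. [4,5] by potential terms of order $\hbar$ and $\hbar^2$. The Hilbert space $\mathcal H$ has the inner product

$$(\psi,\tilde\psi)=\int\bar\psi\,\tilde\psi\;d^3q,\qquad d^3q=2V\,da\,db\,dc .\tag{5}$$

On test functions, meaning smooth functions of compact support in the open octant, $\hat H$ is real and symmetric. It therefore has self-adjoint extensions by von Neumann's theorem [13]. We let $H$ be any one of them, local or not. The operator $M=-H$ represents $\mu$.

Next we specify the no-boundary condition. The Chern–Simons functional generates the solutions on which the three terms on the right of (3) are equal. These include a two-parameter family that closes regularly on the four-ball [10]. We accordingly *define* a no-boundary wave function to be a distributional solution of

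$$i\,\partial_t\psi=\hat H_i\,\psi,\qquad i=1,2,3 .\tag{6}$$

The average of these equations is the Schrödinger equation. For $\psi=e^{i\mu t}e^{-\Phi}\chi$ they read

$$(\partial_j\partial_k-\partial_i+\mu q_i)\,\chi=0,\qquad i=1,2,3.\tag{7}$$

They are solved by $\int d^3A\,\exp(q\cdot A+W/\mu)$, with $W=A_1A_2A_3-\frac12\sum A_i^2$, over any contour that gives no boundary terms. Thus (6) admits every such contour and every weight in $\mu$. Throughout, $\psi$ and $\chi$ are related by $\psi=e^{-\Phi}\chi$.

As a check on the definition, take the weight $e^{1/(2\mu)}$, so that the total exponent is $i\mu t-\Phi+q\cdot A+(W+\frac12)/\mu$. At $q_1=q_2=q_3=q$ it is stationary in $A_i$ and $\mu$ when $A_i=1/(w-1)$, where $w=(1+2it/q^2)^{1/2}$. Its value there is $q[w-\frac32+(w-1)^{-1}]$. This is exactly the exponent $iS_c$ of Ref. [4], whose scale factor and time are $\sqrt{3q}$ and $3t/2$.

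We can now state the results. The first concerns the Hilbert space interpretation, in which a state is given for all times.

**Theorem 1.** *Let $\psi_0\in\mathcal H$, and suppose that $e^{-itH}\psi_0$ satisfies (6) for all real $t$. Then the spectral measure of $M$ in the state $\psi_0$ vanishes on $\mu>0$.*

The second concerns a sum over Lorentzian histories, which has no terms at negative four-volume. It allows an initial era of any finite length during which probability is created.

**Theorem 2.** *Let $\psi$ be an $\mathcal H$-valued distribution in $t$ that satisfies (6) on the whole real line and vanishes for $t<0$. If $\psi(t)=e^{-itH}\psi_0$ for all $t>t_0$, for some $t_0$ and some $\psi_0\in\mathcal H$, then $\psi=0$.*

The proof of Theorem 1 has three steps. Only two solutions of (7) can occur at each $\mu>0$. Their probability flux through $V=0$ is an explicit integral along the edges of the octant. Finally, no $\mu$-dependent mixture of the two makes this flux vanish.

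Consider first the solutions of (7). Write $\chi_i=\partial_i\chi$. Differentiating the $i$th equation with respect to $q_i$ shows that $Z=\partial_i^2\chi-\mu q_i\chi_i$ is independent of $i$. A further differentiation gives

$$\partial_iZ=\chi_i-\mu(q_i\chi+q_k\chi_j+q_j\chi_k)+\mu^2q_jq_k\chi .\tag{8}$$

Thus all first derivatives of $Y=(\chi,\chi_1,\chi_2,\chi_3,Z)$ are linear in $Y$, with coefficients polynomial in $\mu$ and at most quadratic in $q$. Every distributional solution therefore extends to an entire function of $q$. It is determined by $Y(0)$, and it depends analytically on $Y(0)$ and $\mu$.

We call the restrictions of $\chi$ to the three coordinate axes its *traces*. For $\phi(q)=\chi(q,0,0)$ we have $\phi''=Z+\mu q\phi'$ and $Z'=\phi'-\mu q\phi$. Hence each trace obeys

$$\phi'''-\phi'=\mu\,(q\phi''+\phi'-q\phi).\tag{9}$$

The three traces share the values $\phi(0)=\chi(0)$ and $\phi''(0)=Z(0)$, and together they determine $\chi$.

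Put $\tau=1/(2\mu)$. Solutions of (7) are given by

$$\chi=\int\frac{dA}{\sqrt{1-A^2}}\,\exp\Big\{q_1A-\tau A^2+\frac\mu4\Big[\frac{(q_2+q_3)^2}{1-A}+\frac{(q_2-q_3)^2}{1+A}\Big]\Big\}\tag{10}$$

whenever the integrand decays at the ends of the contour. Indeed, the operators in (7) with $i=2,3$ annihilate the integrand, and the one with $i=1$ turns it into $\mu$ times its $A$-derivative. The square root is taken positive on $(-1,1)$.

For $\mu>0$, define $\chi^+_\mu$ by a contour that runs from $-\infty$ through the upper half-plane and reaches $A=1$ from the right. Let $\chi^-_\mu$ be its complex conjugate. On the first axis the contour can be collapsed onto the real line, and the trace of $\chi^\pm_\mu$ is $u\mp iv$, where

$$u(q)=\int_{-1}^1\frac{e^{qA-\tau A^2}}{\sqrt{1-A^2}}\,dA,\qquad v(q)=\int_1^\infty\frac{e^{-qA-\tau A^2}}{\sqrt{A^2-1}}\,dA .\tag{11}$$

The function $u$ is even in $q$ and entire in $\tau$, and $v$ is analytic for $\operatorname{Re}\tau>0$. At the origin,

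$$u(0)=\pi e^{-\tau/2}I_0(\tau/2),\qquad v(0)=\tfrac12e^{-\tau/2}K_0(\tau/2),\qquad v'(0)=-\tfrac12\sqrt{\pi/\tau}\;e^{-\tau}.\tag{12}$$

Since $\partial_q^2=-\partial_\tau$ on both functions, the Wronskian of the Bessel functions gives

$$u(0)v''(0)-u''(0)v(0)=\frac{\pi e^{-\tau}}{2\tau}.\tag{13}$$

For $q\ge0$ and locally uniformly in $\tau$, both functions obey

$$|\phi|+|\phi'|\le C\,e^{q}(1+q)^{-1/2}.\tag{14}$$

**Lemma 1.** *For $\mu$ in a compact subset of $(0,\infty)$, one has $|\chi^+_\mu|+|\partial_1\chi^+_\mu|\le Ce^{\Phi}$ throughout the octant.*

*Proof.* Set $r=\sqrt\mu\,a$, $\alpha=\frac14(b+c)^2$ and $\beta=\frac14(b-c)^2$. With the factor $e^{-\Phi}$ included, the exponent in (10) is

$$E=\alpha P+\beta Q-\tau(A^2+r^2),\qquad P=A-1-\frac{r^2}{A-1},\qquad Q=-A-1+\frac{r^2}{A+1}.\tag{15}$$

Choose the contour to follow the upper boundary of the union of the real axis and the two discs $|A\pm1|\le r$, from $-\infty$ to $1+r$, and then to return along the real axis to $1$. With $x=\operatorname{Re}A$,

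$$\operatorname{Re}P=(x-1)\Big(1-\frac{r^2}{|A-1|^2}\Big),\qquad P+Q=-2+\frac{2r^2}{1-A^2}.$$

The first expression is nonpositive on every piece of the contour. So is the real part of the second, because on each piece either $1-A^2<0$ or $|1-A^2|\ge r^2$. Since $\alpha\ge\beta$, it follows that $\operatorname{Re}E\le-\tau\operatorname{Re}(A^2+r^2)$.

The derivative $\partial_1$ inserts a factor $A$, and $|A|\le1+|1-A^2|^{1/2}$. It therefore suffices to bound

$$\int\big(1+2|1-A^2|^{-1/2}\big)\,e^{-\tau\operatorname{Re}(A^2+r^2)}\,|dA| .$$

On the real pieces the exponential is at most $e^{-\tau x^2}$, which gives a bound independent of $r$. On an arc $A=\pm1+re^{i\theta}$ it is at most $e^{-\tau r^2\cos^2\theta}$, while $|1-A^2|^{-1/2}\le1/r$. Each arc thus contributes at most $\int_0^\pi(r+2)e^{-\tau r^2\cos^2\theta}d\theta$, which is bounded in $r$. ∎

**Lemma 2.** *There are test functions $f_n^{(i)}$, with $i=1,2,3$ and $n\ge1$, such that $\|f_n^{(i)}\|\le Ce^{3n}$ and the following holds. If $\operatorname{Re}\mu>0$ and a solution of (7) has $(f_n^{(i)},\psi)=O(e^{4n})$ for each $i$, then its three traces coincide and lie in the span of $u$ and $v$.*

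*Proof.* Let $\delta=e^{-n}$. Take $f_n^{(1)}$ to be $e^\Phi$ times a nonnegative bump of unit integral and height $O(\delta^{-3})$, supported in the cube $[n,n+\delta]\times[\delta,2\delta]^2$. There $\Phi\le\frac54n+O(1)$, which gives the norm bound. Define the other $f_n^{(i)}$ by permutation.

Equation (9) is invariant under $q\to-q$, so $v(-q)$ is a third solution. Laplace's method along $A=1+\mu x$ gives $v(-q)\sim\sqrt{2\pi/\mu}\;q^{-1}e^{\mu q^2/2}$ as $q\to\infty$, and each derivative brings a factor $O(q)$.

Suppose that the first trace $\phi$ contains this solution. On the first axis $\chi_2'=\chi_3$ and $\chi_3'=\chi_2$, so these two components are $O(e^q)$. Hence $|Y(n,0,0)|\le Cn^2|\phi(n)|$. By the first-order system, $Y$ in the cube differs from $Y(n,0,0)$ by at most $Cn^2\delta\,|Y(n,0,0)|$. Therefore $(f_n^{(1)},\psi)=\phi(n)[1+o(1)]$, which is not $O(e^{4n})$.

Thus every trace lies in the span of $u$ and $v$. By (13) it is then fixed by $\phi(0)$ and $\phi''(0)$, which the three traces share. ∎

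By Lemma 1, $\chi^\pm_\mu$ pass this growth test. All three of their traces are therefore $u\mp iv$, so they are symmetric under permutations of the $q_i$. The bound of Lemma 1 then holds for all three first derivatives.

We continue $\chi_\mu^\pm$ analytically in $\mu$ by continuing their initial data (12). For $\operatorname{Re}\mu>0$, every solution that passes the growth test is a combination of $\chi^+_\mu$ and $\chi^-_\mu$. By the Schwarz inequality, this includes every normalizable solution.

**Lemma 3.** *For $\mu>0$, no nonzero solution of (7) has $\psi\in\mathcal H$. For $\mu$ slightly below the positive axis, every solution with $\psi\in\mathcal H$ is a multiple of $\chi^-_\mu$.*

*Proof.* In (15), keep $a\in[1,2]$ and $\beta\in[0,1]$, and let $\alpha\to\infty$. The contour of $\chi^+_\mu$ can be deformed to the steepest descent path of $P$ through the simple saddle $A=1+ir$, where $P=2ir$. This path is $A=1+rs$ with $s-1/s-2i$ real and nonpositive. For $\mu$ on or near the positive axis we obtain, uniformly in $a$ and $\beta$,

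$$\psi^\pm_\mu=\alpha^{-1/2}e^{\pm2i\sqrt\mu\,a\alpha}\,[N_\pm(a,\beta)+o(1)],\qquad N_\pm\neq0 .\tag{16}$$

In this region the measure (5) is comparable to $\alpha^{1/2}d\alpha\,da\,d(b-c)$. For real $\mu$ the squared norm of any nonzero combination therefore diverges like $\int\alpha^{-1/2}d\alpha$. For $\operatorname{Im}\mu<0$, $\psi^+_\mu$ grows exponentially in this region and $\psi^-_\mu$ decays, so the former must be absent. ∎

We come now to the flux. For two traces define

$$B(\phi,\tilde\phi)=\int_0^\infty K_0(2q)\,(\phi\,\tilde\phi'-\phi'\tilde\phi)\,dq .\tag{17}$$

The integral converges absolutely when both obey (14).

**Lemma 4.** *Let $\chi$ and $\tilde\chi$ be permutation symmetric and smooth on the closed octant. Suppose that they and their first derivatives are $O(e^\Phi)$, that their traces obey (14), and that $\psi,\tilde\psi,\hat H\psi,\hat H\tilde\psi\in\mathcal H$. Then*

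$$(\hat H\psi,\tilde\psi)-(\psi,\hat H\tilde\psi)=B(\bar\phi,\tilde\phi).$$

*Proof.* With $s_j=\bar\chi\,\partial_j\tilde\chi-\tilde\chi\,\partial_j\bar\chi$, equation (4) gives

$$6(\bar\psi\hat H\tilde\psi-\tilde\psi\hat H\bar\psi)=\sum_{i,j}\partial_i(e^{-2\Phi}G^{ij}s_j).$$

Let $\eta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. Multiply by $\eta(\Phi/R)$ and integrate over $V>\epsilon$. Using $\sum_iG^{ij}\partial_i(V^2)=2q_j$ and $\sum_iG^{ij}\Phi_i=1/q_j$, we find

$$3\int_{V>\epsilon}\eta\,(\tilde\psi\hat H\bar\psi-\bar\psi\hat H\tilde\psi)\,d^3q=\int_{V=\epsilon}\eta\,e^{-2\Phi}\sum_iq_is_i\,\frac{db\,dc}{bc}+\frac1R\int_{V>\epsilon}\eta'e^{-2\Phi}\sum_ia_is_i\;da\,db\,dc .\tag{18}$$

By symmetry, the surface term is three times its part on which $a$ is the smallest scale factor. There $q_2,q_3\le q_1=bc$, so at fixed $R$ the integrand is bounded with respect to $db\,dc$. As $\epsilon\to0$ we have $a,q_2,q_3\to0$. Letting $\epsilon\to0$ and then $R\to\infty$, dominated convergence gives

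$$3\int_0^\infty\!\!\int_0^\infty e^{-b^2-c^2}s_1(bc,0,0)\,db\,dc=3B(\bar\phi,\tilde\phi).$$

The equality follows by integrating over $b/c$ at fixed $bc$.

With $L=2\sqrt R$, the last term in (18) is at most

$$CL^{-1}\int_{[0,L]^3}(|\psi|+|\tilde\psi|)\,da\,db\,dc .$$

The part of the cube where some $a_i<L^{-2}$ has volume at most $3$, and the integrand is bounded. On the rest, the Schwarz inequality and (5) bound the integral by $C(\|\psi\|+\|\tilde\psi\|)(\log L)^{3/2}$. The term therefore vanishes as $R\to\infty$. ∎

The next lemma is the central step. It shows that the freedom to mix two solutions at each $\mu$ cannot cancel the flux.

**Lemma 5.** *Let $\rho$ be a nonzero finite measure on $(0,\infty)$ without atoms. Let $\phi_\mu=x_\mu u+y_\mu v$, where $u$ and $v$ are taken at $\tau=1/(2\mu)$ and the coefficients $(x_\mu,y_\mu)\ne(0,0)$ are measurable. Then $B(\bar\phi_\mu,\phi_{\mu'})$ cannot vanish for $\rho\times\rho$-almost all $(\mu,\mu')$.*

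*Proof.* Suppose that it does. Assume first that $y_\mu=0$ almost everywhere. The ratio $u'/u$ is the mean of $A\tanh qA$ on $(0,1)$ with the weight $\cosh(qA)(1-A^2)^{-1/2}e^{-\tau A^2}$. Its $\tau$-derivative is minus the covariance of the increasing functions $A\tanh qA$ and $A^2$, and so is negative for $q>0$. For $\mu\ne\mu'$ the integrand of $B$ between the two functions $u$ then has a strict sign, a contradiction.

Otherwise, let $\Sigma$ be the set of $\mu$ for which $y_\mu\ne0$ and $B(\bar\phi_\mu,\phi_{\mu'})=0$ for almost all $\mu'$. It has positive measure. Since $\rho$ has no atoms, a set of positive measure is uncountable, and an analytic identity that holds on it holds for all $\tau>0$.

Let $\mathcal L$ be the linear span of the $\bar\phi_\mu$ with $\mu\in\Sigma$. We show first that the orders of vanishing at $q=0$ of the nonzero elements of $\mathcal L$ all have the same parity, and then that this is impossible.

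For $\phi\in\mathcal L$ put $\mathcal U_\phi(\tau)=B(\phi,u)$, which is entire, and $\mathcal V_\phi(\tau)=B(\phi,v)$, which is analytic for $\operatorname{Re}\tau>0$. We have $x_\mu\mathcal U_\phi+y_\mu\mathcal V_\phi=0$ for almost all $\mu$. Hence for any $\phi,\tilde\phi\in\mathcal L$ and all $\tau>0$,

$$\mathcal U_\phi\,\mathcal V_{\tilde\phi}=\mathcal U_{\tilde\phi}\,\mathcal V_\phi .\tag{19}$$

Let $\phi=q^n+O(q^{n+1})$. Since $K_0(2q)=-\log q+O(1)$ at small $q$, we have as $A\to\infty$

$$B(\phi,e^{-Aq})=-\int_0^\infty K_0(2q)(A\phi+\phi')e^{-Aq}dq\sim-k_nA^{-n}\log A,$$

where $k_0=1$ and $k_n=2\,n!$ for $n\ge1$. Insert this into the integral (11) for $v$, and let $N=\lfloor n/2\rfloor+1$. As $\tau\to0^+$,

$$(-\partial_\tau)^N\mathcal V_\phi\sim\tfrac14k_n\,\Gamma(N-\tfrac n2)\,\tau^{n/2-N}\log\tau .$$

Integrating $N$ times gives

$$\mathcal V_\phi=\text{polynomial}+k\,\tau^{n/2}(\log\tau)^p\,[1+o(1)],\qquad k\ne0,\tag{20}$$

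with $p=2$ for even $n$ and $p=1$ for odd $n$. In particular $\mathcal V_\phi\not\equiv0$. Since $y_\mu\ne0$ on $\Sigma$, also $\mathcal U_\phi\not\equiv0$.

If $\phi$ had even order and $\tilde\phi$ odd order, (19) would become

$$h(\tau)+k'\tau^{l}(\log\tau)^2[1+o(1)]+k''\tau^{m+1/2}\log\tau\,[1+o(1)]=0,$$

with $h$ analytic at $0$, $l$ and $m$ integers, and $k'k''\neq0$. No two of these terms have the same order of magnitude, so the largest cannot be cancelled. This proves the parity statement.

Now regard $J_n(\mu)=\bar\phi_\mu^{(n)}(0)$ as functions on $\Sigma$. The order $n$ occurs in $\mathcal L$ exactly when $J_n$ is not a linear combination of $J_0,\dots,J_{n-1}$. The function $J_1=\bar y_\mu v'(0)$ is nowhere zero, and (9) gives $J_3=(1+\mu)J_1$.

If no even order occurs, then $J_0=0$ and $J_2$ is a multiple of $J_1$. If no odd order occurs, then $J_1$ is a multiple of $J_0$, and $\mu J_1$ is a combination of $J_1$ and $J_2$. In either case there are constants with

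$$J_0=c_0J_1,\qquad J_2=(c_1+c_2\mu)J_1 .$$

But (12) and (13) give $u(0)J_2-u''(0)J_0=-\sqrt{\pi/\tau}\,J_1$. Therefore

$$\Big(c_1+\frac{c_2}{2\tau}\Big)u(0)-c_0\,u''(0)=-\sqrt{\pi/\tau}$$

on $\Sigma$, and hence for all $\tau>0$. The left side is meromorphic at $\tau=0$ and the right side is not. ∎

*Proof of Theorem 1.* Let $\rho$ be the spectral measure of $M$ in $\psi_0$. The nuclear spectral theorem [14] provides distributions $\psi_\mu$, nonzero for $\rho$-almost all $\mu$, such that

$$(f,g(M)\psi_0)=\int g(\mu)\,(f,\psi_\mu)\,d\rho,\qquad\int|(f,\psi_\mu)|^2d\rho\le\|f\|^2\tag{21}$$

for all test functions $f$ and bounded Borel functions $g$. Take $g=e^{i\mu t}$ and a countable dense set of $f$. By (6) and uniqueness of the Fourier transform, $e^\Phi\psi_\mu$ solves (7) for almost all $\mu$.

The inequality in (21) shows that $\sum_ne^{-8n}|(f_n^{(i)},\psi_\mu)|^2$ is $\rho$-integrable, and hence finite almost everywhere. By Lemma 2, for almost all $\mu>0$ the distribution $\psi_\mu$ is a combination of $\psi_\mu^\pm$ with measurable coefficients. Call its trace $\phi_\mu$. An atom of $\rho$ at $\mu>0$ would give a normalizable solution, which Lemma 3 excludes.

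Let $\Delta$ and $\Delta'$ be Borel sets, contained in a compact part of $(0,\infty)$, on which the coefficients are bounded. The spectral projections of $\psi_0$ on these sets are $\int_\Delta\psi_\mu d\rho$ and $\int_{\Delta'}\psi_\mu d\rho$. They lie in the domain of $H$, and by Lemma 1 and (14) they satisfy the hypotheses of Lemma 4. Since $H$ is symmetric,

$$\int_\Delta\int_{\Delta'}B(\bar\phi_\mu,\phi_{\mu'})\,d\rho(\mu')\,d\rho(\mu)=0 .$$

The sets are otherwise arbitrary, so the integrand vanishes almost everywhere. By Lemma 5, $\rho$ vanishes on $(0,\infty)$. ∎

For Theorem 2 we need one fact about negative $\Lambda$, where the solutions of (7) were first studied in Ref. [12].

**Lemma 6.** *Continue $\psi^-_\mu$ through the lower half-plane to $\mu<0$. There it is a continuously differentiable function of $\mu$ with values in $\mathcal H$.*

*Proof.* For $\mu<0$, let $X_\pm$ be the solutions (10) whose contour runs straight from $\pm i\infty$ to $0$ and then straight to $1$. With $\kappa=\frac12\sqrt{\pi/|\tau|}\,e^{|\tau|}$, their data at the origin are

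$$X_\pm=\tfrac12e^{|\tau|/2}\big[\pi I_0(|\tau|/2)\mp iK_0(|\tau|/2)\big],\qquad\nabla X_\pm=(\kappa,-\kappa,-\kappa),\qquad Z=-\partial_\tau X_\pm .$$

The first component of the gradient follows by using $\sqrt{1-A^2}$ as integration variable. The other two come from the endpoint $A=1$. Indeed, $\int_0^\infty x^{-1/2}(e^{-k/x}-1)\,dx=-2\sqrt{\pi k}$ gives $X_\pm(0,\frac h2,\frac h2)-X_\pm(0)=-\kappa h+o(h)$.

Now continue (12) to $\tau=|\tau|e^{i\pi}$, using $K_0(xe^{i\pi})=K_0(x)-i\pi I_0(x)$. At the origin,

$$\chi^-_\mu=\tfrac12e^{|\tau|/2}\big[3\pi I_0(|\tau|/2)+iK_0(|\tau|/2)\big],\qquad\partial_i\chi^-_\mu=-\kappa,\qquad Z=-\partial_\tau\chi^-_\mu .$$

Comparing initial data, $\chi^-_\mu$ is the average of $X_++2X_-$ over permutations of the $q_i$. It therefore suffices to treat $e^{-\Phi}X_\pm$.

On their contours, (15) gives

$$\operatorname{Re}E\le|\tau|\big[1-(\operatorname{Im}A)^2\big]-\tfrac12a^2-\beta-\alpha\min\big(1,2\sqrt{|\mu|}\,a\big).$$

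Here we used $(1-A)+|\mu|a^2/(1-A)\ge2\sqrt{|\mu|}\,a$ on the real piece. The resulting bound on $e^{-\Phi}X_\pm$ is square integrable: the integral over $b$ and $c$ is $O(a^{-3/2})$ at small $a$, and the remaining measure is $a\,da$.

A $\mu$-derivative inserts the factor $2\tau^2A^2+a^2[\alpha/(1-A)+\beta/(1+A)]$. On the real piece this is $O(1+|E|)$, and on the imaginary piece it is polynomially bounded. In both cases it is absorbed by halving the exponent, locally uniformly in $\mu$. Dominated convergence completes the proof. ∎

*Proof of Theorem 2.* Convolving with an arbitrary smooth bump in $t$, we may assume that $\psi$ is continuous and bounded in $\mathcal H$. For $\operatorname{Im}z<0$ define

$$F(z)=\int e^{-izt}\psi(t)\,dt=F_0(z)+i(M-z)^{-1}\psi_0 .\tag{22}$$

Here $F_0$ is the transform of a function of compact support, and so is entire. By (6), $F(z)$ is a normalizable stationary solution with $\mu=z$. Lemma 3 makes it a multiple of $\psi^-_z$ near the positive axis, and by analyticity it is one throughout the lower half-plane.

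We first show that $\rho$, the spectral measure of $M$ in $\psi_0$, has no absolutely continuous part in some interval. Choose an open interval $I\subset(-\infty,0)$ and a test function $f$ with $(f,\psi^-_\mu)\ne0$ on $I$. Put $\xi_z=\psi^-_z/(f,\psi^-_z)$, so that $F(z)=(f,F(z))\,\xi_z$ near $I$.

For smooth $g$ of compact support in $I$, write

$$g(\mu)=\int\gamma(s)e^{i\mu s}ds,\qquad g(\mu)\,\xi_\mu=\int k(s)e^{i\mu s}ds .$$

Lemma 6 and Plancherel's theorem give $\int\|k(s)\|\,ds<\infty$. The Fourier transform of $\psi$ is the distributional boundary value $F(\mu-i0)$. Pair the relation $F=(f,F)\,\xi$ with an arbitrary test function, take boundary values, multiply by $g$ and transform back. The result is

$$\int\gamma(s)\,\psi(t+s)\,ds=\int k(s)\,(f,\psi(t+s))\,ds .\tag{23}$$

The right side stays in a compact subset of $\mathcal H$, because $(f,\psi)$ is bounded and $k$ is an $L^1$ limit of functions with finite-dimensional range. The left side differs from $e^{itM}g(M)\psi_0$ by a vector that tends to zero as $t\to\infty$. The forward orbit of $g(M)\psi_0$ is thus precompact. Its absolutely continuous component has constant norm and tends weakly to zero, so that component vanishes. (This is the familiar argument behind the RAGE theorem [13].) Hence $\rho$ has no absolutely continuous part in $I$.

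We next use the theorem of F. and M. Riesz [15]: a finite complex measure on the line whose Fourier transform vanishes on a half-line is either zero or has the same null sets as Lebesgue measure. For a test function $h$, the function

$$t\mapsto\big((\hat H_i-\hat H)^\dagger h,\;e^{itM}\psi_0\big)$$

vanishes for $t>t_0$. It is the Fourier transform of a measure absolutely continuous with respect to $\rho$. That measure is singular on $I$, so it must be zero. Thus $e^{itM}\psi_0$ satisfies (6) for all real $t$.

Theorem 1 now shows that $\rho$ vanishes on $(0,\infty)$. By (22), $F$ continues analytically across the positive axis with values in $\mathcal H$. Its values there are normalizable solutions with $\mu>0$, which vanish by Lemma 3. Hence $F=0$ and $\psi=0$. ∎

The conclusion of Theorem 1 cannot be strengthened to $\psi_0=0$. The wormhole state $e^{-\Phi}$ of Moncrief and Ryan [16] is normalizable and solves (6) with $\Lambda=0$. Adjoining it to the domain of $\hat H$ leaves that operator real and symmetric, so it is a stationary state of some self-adjoint extension. What the theorem removes is the whole sector $\Lambda>0$, and with it every de Sitter phase.

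The role of anisotropy is visible in Lemma 4. In the Friedmann model, (6) is replaced by the Schrödinger equation alone, and the boundary data at zero volume are two numbers. A Robin condition on them can be met at each $\Lambda>0$ by mixing two solutions [6], so Theorem 1 fails there. Driving that boundary condition with a source of finite duration shows that Theorem 2 fails as well. In Bianchi IX there are still only two solutions to mix. However, the flux now passes through the configurations where one scale factor vanishes and the other two are equal, and the boundary data form a function of the remaining size.

The results concern the definition (6), the ordering (4) and the inner product (5). The definition agrees with the no-boundary path integral semiclassically, but we have not derived it from a path integral measure. One could also impose (6) only for $t>0$, with no continuation to earlier times. The Riesz argument above extends Theorem 1 to that setting unless the absolutely continuous spectrum of the state covers the whole real $\Lambda$ axis. We have not settled that remaining case.

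Within this scope, the continuous creation of probability found in Ref. [4] is not an artifact of one saddle point or of an uncontrolled prefactor. By Theorem 2, a no-boundary wave function that starts from nothing never settles into unitary evolution, whatever its contour and its weight in $\Lambda$.
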